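\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[lemma]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}

\title{The Largest Even-Intersecting Families of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n)$ be the largest size of a family in $S_n$ in which the number of agreements between distinct members is always even. We prove that
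$$M(n)=n!!$$
for all sufficiently large even $n$, and that the only extremal families are the double translates of $S_2\wr S_{n/2}$. The previous upper bound, due to Banerjee, Dewan and Mishra, was $e^{n/2+o(n)}n!!$. More generally, for fixed $g$ and large $r$, a family in $S_{rg}$ whose intersection sizes are multiples of $g$ has at most $g^r r!$ members, and we determine the cases of equality. This solves a problem of Cameron, Deza and Frankl (1987). We also prove the bound $\prod_{l\in L}(n-l)$ for $L$-intersecting families whenever $L$ has bounded gaps and $n$ is large.
\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} began the study of how large a family can be when its pairwise intersections are restricted. For permutations $\sigma,\tau\in S_n$, the intersection size $|\sigma\cap\tau|$ is the number of $i\in[n]$ with $\sigma(i)=\tau(i)$, and $\dist(\sigma,\tau)=n-|\sigma\cap\tau|$ is the Hamming distance. If all intersection sizes in a family are at least $t$, then the family has at most $(n-t)!$ members once $n$ is large. This is due to Deza and Frankl \cite{DF} for $t=1$ and to Ellis, Friedgut and Pilpel \cite{EFP} for every fixed $t$. Kupavskii and Zakharov \cite{KZ} later found a combinatorial proof by their method of spread approximations.

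The model result for parity restrictions is the Eventown theorem of Berlekamp \cite{Ber} and Graver \cite{Gra}: even subsets of $[n]$ with even pairwise intersections number at most $2^{\lfloor n/2\rfloor}$. We consider its analogue for permutations. A family $\F\subseteq S_n$ is \emph{even-intersecting} if $|\sigma\cap\tau|$ is even for all distinct $\sigma,\tau\in\F$, and $M(n)$ is the largest size of such a family. For even $n$, the group $S_2\wr S_{n/2}$ shows that $M(n)\geq n!!=2^{n/2}(n/2)!$.

The question goes back to Cameron, Deza and Frankl \cite{CDF}. For $L\subseteq\{0,\ldots,n-1\}$, let $m(n,L)$ be the largest size of an \emph{$L$-intersecting} family in $S_n$, that is, one with $|\sigma\cap\tau|\in L$ for distinct members. Their Problem~5.12, as recorded in \cite{BDM}, asks whether
\begin{equation}\label{eq:CDF}
m\bigl(rg,\{0,g,\ldots,(r-1)g\}\bigr)\leq g^r r!
\end{equation}
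for all sufficiently large $r$. For $g=2$ this says that $M(n)=n!!$ for large even $n$. A general bound in \cite{CDF} gives $M(n)\leq 8^{n/2+O(\log n)}n!!$. Banerjee, Dewan and Mishra \cite{BDM} recently improved this, by a weighted Hoffman bound, to
$$M(n)\leq e^{n/2+O(n^{3/4}\log n)}\,n!!.$$
We determine $M(n)$ exactly for large even $n$.

\begin{theorem}\label{thm:even}
For every sufficiently large even $n$, we have $M(n)=n!!$. The even-intersecting families of this size are exactly the sets $\alpha(S_2\wr S_{n/2})\beta$ with $\alpha,\beta\in S_n$.
\end{theorem}

In fact we prove \eqref{eq:CDF} for every $g$. To describe the extremal families, we regard a permutation as a perfect matching of $K_{n,n}$.

\textbf{Construction 1:} Let $n=rg$. Partition the two sides of $K_{n,n}$ into blocks $X_1,\ldots,X_r$ and $Y_1,\ldots,Y_r$ of size $g$. For each pair $(x,y)\in[r]^2$, partition the edges between $X_x$ and $Y_y$ into $g$ matchings $A_{x,y,c}$ of size $g$, indexed by $c\in\Z_g$. We call
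$$\B=\Bigl\{\bigcup_{x=1}^r A_{x,\pi(x),c_x}:\ \pi\in S_r,\ c_1,\ldots,c_r\in\Z_g\Bigr\}$$
a \emph{$g$-block family}. It has $g^r r!$ members, and the distance between the members given by $(\pi,c)$ and $(\pi',c')$ is
\begin{equation}\label{eq:blockdist}
g\cdot\bigl|\{x:(\pi(x),c_x)\neq(\pi'(x),c'_x)\}\bigr|.
\end{equation}

\begin{theorem}\label{thm:divisible}
Fix $g\geq2$, let $n$ be sufficiently large, and put $r=\lfloor n/g\rfloor$. If all distances in $\F\subseteq S_n$ are divisible by $g$, then
$$|\F|\leq g^r r!.$$
Equality holds if and only if the members of $\F$ share $n-rg$ edges and form a $g$-block family on the remaining vertices.
\end{theorem}

The right-hand side of \eqref{eq:CDF} is the product of the allowed distances. By a theorem of Blichfeldt \cite{Bli}, this product bounds the order of every $L$-intersecting \emph{group}. It does not bound arbitrary families in general. We show that it does when $L$ has bounded gaps and $n$ is large, with no arithmetic assumption on $L$.

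\begin{theorem}\label{thm:gaps}
For every $k$ there is $n_0(k)$ with the following property. If $n\geq n_0(k)$ and $L\subseteq\{0,\ldots,n-1\}$ contains at least one of any $k$ consecutive integers in this range, then
$$m(n,L)\leq\prod_{l\in L}(n-l).$$
\end{theorem}

The choice $L=\{t,\ldots,n-1\}$ gives the bound of Ellis, Friedgut and Pilpel, and $L=\{0,g,\ldots,n-g\}$ gives \eqref{eq:CDF}.

We have not computed the thresholds in these theorems, and we do not decide whether $M(n)=n!!$ for \emph{every} even $n$. A computer verification for $6\leq n\leq16$ is reported in \cite{BDM}. Our last two results concern the range below the thresholds. The first improves the exponential factor of \cite{BDM} with no restriction on the size of $n$. The second shows that the threshold for $r$ in \eqref{eq:CDF} has to depend on $g$.

\begin{theorem}\label{thm:explicit}
For every even $n$, we have $M(n)\leq n!/(n/2)!\leq 2^{n/2}\,n!!$.
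\end{theorem}

\begin{theorem}\label{thm:small}
For every $r\geq4$, inequality \eqref{eq:CDF} fails for infinitely many $g$.
\end{theorem}

For uniform set systems on a large ground set, the counterpart of Theorem~\ref{thm:gaps} is the product bound of Deza, Erd\H{o}s and Frankl \cite{DEF}. The counterpart of Theorem~\ref{thm:even} is the uniform Eventown theorem of Frankl and Tokushige \cite{FT}. Cherkashin and Prozorov \cite{CP} proved the latter for $n$-sets on more than $10n^7$ points, whereas permutations are $n$-sets on only $n^2$ points. Lindzey \cite{Lin} proved a different Eventown theorem for permutations, concerning even cycles.

Our proof uses no representation theory. From \cite{KZ} we take the use of spread subfamilies to find a prescribed intersection (Lemma~\ref{lem:kernel}), and from \cite{DEF} the plan of showing that a large family has a common core and then inducting. The main additional ideas are the following. First, we measure spreadness against the unknown extremal function itself, rather than against $S_n$. This shows that the ratio of the extremal function to the conjectured value eventually stops increasing. Second, the decrements of this ratio are summable, so they are very small infinitely often. At such a value of $n$ an extremal family must have a block structure, which forces the ratio to be $1$.

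\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the spread and sunflower lemmas. Section~\ref{sec:recursive} proves the recursive bound and finds the block structure. Section~\ref{sec:main} deduces Theorems~\ref{thm:even}--\ref{thm:gaps} and then gives the independent proofs of Theorems~\ref{thm:explicit} and~\ref{thm:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matchings and Distance Sets}

Vertices and edges are those of $K_{n,n}$, and $V(S)$ is the set of vertices covered by a set $S$ of edges. For a family $\F$ of sets, write
$$\F[S]=\{\sigma\in\F:S\subseteq\sigma\},\qquad \F(S)=\{\sigma\setminus S:\sigma\in\F[S]\}.$$
We omit the braces when $S$ is a single edge.

Let $\N=\{1,2,\ldots\}$ and $D\subseteq\N$. A \emph{$D$-family} is a family of permutations in which the distance between any two distinct members lies in $D$. Let $M_D(n)$ be the largest size of a $D$-family in $S_n$, and put
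$$B_D(n)=\prod_{d\in D,\ d\leq n}d,$$
with $M_D(0)=B_D(0)=1$. If $\F\subseteq S_n$ is a $D$-family and $S$ is a matching, then $\F(S)$ is a $D$-family on the vertices outside $V(S)$. Also $|\F|=\sum_{e\ni v}|\F[e]|$ for every vertex $v$. Hence
\begin{equation}\label{eq:link}
|\F[S]|\leq M_D(n-|S|)\qquad\text{and}\qquad M_D(n)\leq nM_D(n-1).
\end{equation}
We use these facts throughout.

Let $\D_k$ be the collection of sets $D\subseteq\N$ that contain $1$ and contain at least one of any $k$ consecutive positive integers. The requirement $1\in D$ is only a normalization, as it changes neither $M_D$ nor $B_D$. We list the elements of $D\in\D_k$ as $d_1<d_2<\cdots$, so that $d_{j+1}-d_j\leq k$ and $|D\cap[n]|\geq n/k$.

\subsection{Spread Families and Sunflowers}

A nonempty family $\A$ of sets is \emph{$R$-spread} if $|\A[Z]|\leq R^{-|Z|}|\A|$ for every set $Z$. We need the following sharpened form of a result of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}; see \cite{FKNP} and \cite[Theorem~4]{KZ}.

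\begin{lemma}[Spread lemma]\label{lem:spread}
There is an absolute constant $C_0\geq2$ with the following property. Let $n\geq2$, and let $\A$ be a $(C_0\log n)$-spread family of subsets of a finite set $X$, each of size at most $n$. Then a uniformly random subset of $X$ contains a member of $\A$ with probability greater than $1/2$.
\end{lemma}

\begin{definition}
Put $R=2C_0\log n$. A \emph{kernel} of a nonempty family $\F\subseteq S_n$ is a set $S$ of edges that maximizes $R^{|S|}|\F[S]|$.
\end{definition}

Comparison with the empty set gives $|\F|\leq R^{|S|}|\F[S]|$. In particular, a kernel is contained in a member of $\F$. The next lemma is the argument of Kupavskii and Zakharov \cite[Section~3]{KZ}.

\begin{lemma}\label{lem:kernel}
Let $S$ and $T$ be kernels of $\F\subseteq S_n$ and $\G\subseteq S_n$, respectively, with $|S|,|T|\leq R/2$. Then there are $\sigma\in\F$ and $\tau\in\G$ with $\sigma\cap\tau=S\cap T$.
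\end{lemma}

\begin{proof}
By maximality, $\F(S)$ is $R$-spread. So the proportion of its members that contain an edge of $T$ is at most $|T|/R\leq1/2$, and the other members form an $(R/2)$-spread family $\A$. In the same way, the members of $\G(T)$ containing no edge of $S$ form an $(R/2)$-spread family $\A'$. By Lemma~\ref{lem:spread}, with positive probability a random set of edges contains some $P\in\A$ while its complement contains some $P'\in\A'$. Take $\sigma=S\cup P$ and $\tau=T\cup P'$.
\end{proof}

Distinct sets form a \emph{sunflower with core $U$} if any two of them intersect exactly in $U$.

\begin{lemma}[Erd\H{o}s and Rado \cite{ER}]\label{lem:sunflower}
Among more than $h!(p-1)^h$ distinct sets of size $h$, some $p$ form a sunflower.
\end{lemma}

\section{A Recursive Bound and Its Near-Equality Cases}\label{sec:recursive}

Throughout this section, $k$ is fixed.

\subsection{The Recursive Bound}

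If $d$ is the largest allowed distance, then any two members of a family share at least $n-d$ edges. We first show that in a large family almost all members share the same $n-d$ edges. It is important that the threshold below does not depend on $K$.

\begin{lemma}\label{lem:core}
For $0<\gamma\leq1$ there is $n_1=n_1(k,\gamma)$ such that the following holds for all $n\geq n_1$, $D\in\D_k$ and $K>0$. Suppose that $M_D(i)\leq KB_D(i)$ for all $i<n$, and let $\F\subseteq S_n$ be a $D$-family with $|\F|\geq\gamma KB_D(n)$. Put $d=\max(D\cap[n])$. Then there is a matching $T$ of size $n-d$ such that
\begin{enumerate}[\rm(a)]
\item $|\F\setminus\F[T]|\leq n^{-5}|\F|$;
\item if $\F\neq\F[T]$, then $|\F|\leq(d-\frac12)M_D(d-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=n-d<k$. If $s=0$, take $T=\varnothing$. So assume that $s\geq1$. We choose $n_1$ so that every $n\geq n_1$ satisfies
$$n\geq k+2,\qquad R\geq20k,\qquad 3kR^{2k}/n<\gamma n^{-1/2}.$$

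Let $S$ be a kernel of a nonempty subfamily $\HH\subseteq\F$. Put $t=|S|$ and $\ell=|D\cap(n-t,n]|$, so that $t<k(\ell+1)$. We claim that
\begin{equation}\label{eq:kernel}
\ell\geq1\quad\Longrightarrow\quad|\HH|<n^{-\ell/2}|\F|.
\end{equation}
Indeed, let $N=|D\cap[n]|\geq n/k$. Since $d_j\geq j$,
$$\frac{B_D(n)}{B_D(n-t)}\geq N(N-1)\cdots(N-\ell+1)\geq(N!)^{\ell/N}\geq\Bigl(\frac n{3k}\Bigr)^{\ell}.$$
If $\ell\geq1$, then $1\leq t\leq2k\ell$, and therefore
$$|\HH|\leq R^tM_D(n-t)\leq R^tKB_D(n-t)\leq\Bigl(\frac{3kR^{2k}}n\Bigr)^{\ell}KB_D(n)<n^{-\ell/2}|\F|.$$

Now let $T$ be a kernel of $\F$. By \eqref{eq:kernel} with $\HH=\F$, the interval $(n-|T|,n]$ misses $D$, so $|T|\leq s$. Lemma~\ref{lem:kernel} gives two members of $\F$ whose intersection is exactly $T$. They are distinct, so $n-|T|\in D$. Hence $|T|=s$.

For (a), let $\HH=\F\setminus\F[T]$ and suppose that $|\HH|>n^{-5}|\F|$. By \eqref{eq:kernel}, a kernel $S$ of $\HH$ has $\ell\leq9$, so $|S|<10k\leq R/2$. Since $S$ lies in a member of $\HH$, it does not contain $T$. Lemma~\ref{lem:kernel} now gives two members of $\F$ with $|S\cap T|<s$ common edges. Their distance lies in $(d,n]$, which is impossible.

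For (b), fix $\tau\in\F\setminus\F[T]$, and let $P$ be the set of edges of $\tau$ with no endpoint in $V(T)$. Thus $|P|\leq d$. Every $\sigma\in\F[T]$ shares at least $s$ edges with $\tau$, so
$$|\sigma\cap P|\geq s-|T\cap\tau|\geq1.$$
If $|P|=d$, then $T$ and $\tau\setminus P$ are distinct perfect matchings of $V(T)$, and so $s-|T\cap\tau|\geq2$. Each edge of $P$ lies in at most $M_D(d-1)$ members of $\F[T]$. Double counting gives
$$|\F[T]|\leq\max\{d-1,\,d/2\}\,M_D(d-1)=(d-1)M_D(d-1).$$
Together with (a) and $(d-1)/(1-n^{-5})\leq d-\frac12$, this proves (b).
\end{proof}

This already gives the product bound up to a constant factor.

\begin{lemma}\label{lem:constant}
There is $K=K(k)\geq1$ such that $M_D(n)\leq KB_D(n)$ for all $n$ and all $D\in\D_k$.
\end{lemma}

\begin{proof}
Take $K=n_1(k,1)!$ and use induction on $n$. The assertion is trivial for $n<n_1(k,1)$. For larger $n$, let $\F$ be a $D$-family with $|\F|\geq KB_D(n)$, and apply Lemma~\ref{lem:core}. If $\F=\F[T]$, then $|\F|\leq M_D(d)\leq dM_D(d-1)$. Otherwise the same bound follows from (b). Hence $|\F|\leq dKB_D(d-1)=KB_D(n)$.
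\end{proof}

From now on, fix this $K$ and put $n_2=n_1(k,1/(2K))$, which depends only on $k$. The conclusion of Lemma~\ref{lem:core} then holds whenever $n\geq n_2$ and $|\F|\geq B_D(n)/2$. For $D\in\D_k$, define
$$a_j=\frac{M_D(d_j-1)}{B_D(d_j-1)},\qquad b_j=\frac{M_D(d_j)}{B_D(d_j)}.$$
By \eqref{eq:link}, $b_j\leq a_j$. For $n_2\leq d_j\leq n<d_{j+1}$, the two alternatives $\F=\F[T]$ and $\F\neq\F[T]$ give
\begin{equation}\label{eq:recursion}
\frac{M_D(n)}{B_D(n)}\leq\max\Bigl\{\frac12,\ b_j,\ \Bigl(1-\frac1{2d_j}\Bigr)a_j\Bigr\}\leq\max\Bigl\{\frac12,\ a_j\Bigr\}.
\end{equation}
For $n=d_{j+1}-1$, the left-hand side is $a_{j+1}$. Induction on $j$ therefore yields the following.

\begin{lemma}\label{lem:propagate}
Let $D\in\D_k$ and $d\in D$ with $d\geq n_2$. If $M_D(d-1)\leq B_D(d-1)$, then $M_D(n)\leq B_D(n)$ for all $n\geq d$.
\end{lemma}

\subsection{Atoms and Blocks}

It remains to find one value of $d$ to which Lemma~\ref{lem:propagate} applies. Only the following sets need attention.

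\begin{definition}
A set $D\in\D_k$ is \emph{critical} if $a_j\geq1$ whenever $d_j\geq n_2$.
\end{definition}

In this subsection $D$ is a fixed critical set, and ``large'' may depend on $D$. By \eqref{eq:recursion}, and by Lemma~\ref{lem:core}(a) with $n=d_{j+1}-1$, all large $j$ satisfy
\begin{equation}\label{eq:monotone}
1\leq a_{j+1}\leq a_j,\qquad(1-d_j^{-5})\,a_{j+1}\leq b_j\leq a_j.
\end{equation}
Thus $a_j$ and $b_j$ converge to a common limit, which is at least $1$.

Given a $D$-family $\F\subseteq S_n$, call an edge $e$ \emph{heavy} if $|\F[e]|\geq\frac34M_D(n-1)$. The next lemma shows that a heavy edge almost always occurs together with the same companions.

\begin{lemma}\label{lem:atoms}
Let $j$ be large, $n=d_j$ and $g=d_j-d_{j-1}$, and let $\F\subseteq S_n$ be a $D$-family. Each heavy edge $e$ lies in a matching $A(e)$ of size $g$, called its \emph{atom}, such that
\begin{enumerate}[\rm(a)]
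\item $|\F[e]\setminus\F[A(e)]|\leq2n^{-5}|\F[e]|$;
\item if $\F[e]\neq\F[A(e)]$, then $|\F[e]|\leq(n-g-\frac12)M_D(n-g-1)$;
\item any two atoms are equal or have no common edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a_j\geq1$, Lemma~\ref{lem:core} applies to $\F(e)$, regarded as a family in $S_{n-1}$. It gives a matching $T$ of size $g-1$, and $A(e)=T\cup\{e\}$ satisfies (a) and (b). In particular, $|\F[A(e)]|\geq\frac23M_D(n-1)$.

Suppose that distinct atoms $A$ and $A'$ share an edge $f$. Both $\F[A]$ and $\F[A']$ lie in $\F[f]$, which has at most $M_D(n-1)$ members. Hence
$$|\F[A\cup A']|\geq\tfrac13M_D(n-1)\geq\tfrac13B_D(n-1).$$
But $|A\cup A'|\geq g+1$, so the left-hand side is at most $KB_D(n-g-1)=KB_D(n-1)/(n-g)$. This is a contradiction for large $n$.
\end{proof}

\begin{lemma}\label{lem:constantgap}
The difference $d_j-d_{j-1}$ is constant for large $j$.
\end{lemma}

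\begin{proof}
Let $n=d_j$ and $g=d_j-d_{j-1}$, and let $\F\subseteq S_n$ be a $D$-family of maximum size. As $b_j/a_j\to1$, we have $|\F|=(1-o(1))\,nM_D(n-1)$. If $e$ is not heavy, then $|\F[e]|\leq3(M_D(n-1)-|\F[e]|)$. So the number of members whose edge at a given vertex $v$ is not heavy is at most
$$3\sum_{e\ni v}\bigl(M_D(n-1)-|\F[e]|\bigr)=3\bigl(nM_D(n-1)-|\F|\bigr)=o(|\F|).$$

Fix $g+1$ vertices on one side. By this estimate and Lemma~\ref{lem:atoms}(a), at least half of the members of $\F$ have a heavy edge at each of these vertices and contain the atoms of these edges. An atom covers only $g$ vertices on each side. So each such member contains two distinct atoms from a fixed list of at most $(g+1)n$ atoms. By Lemma~\ref{lem:atoms}(c), these two atoms have $2g$ edges in total. Thus, for large $j$,
$$\tfrac14B_D(n)\leq\tfrac12|\F|\leq(k+1)^2n^2KB_D(n-2g).$$
If $d_{j-1}-d_{j-2}<g$, then $d_j$, $d_{j-1}$ and $d_{j-2}$ all exceed $n-2g$. This gives $B_D(n-2g)\leq B_D(n)/(n-2k)^3$, which is impossible for large $j$. Hence the positive integers $d_j-d_{j-1}$ are eventually nonincreasing, and so eventually constant.
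\end{proof}

For the rest of this subsection, $g$ denotes this eventual difference. We allow $g=1$, in which case the only $g$-block family is $S_n$.

\begin{lemma}\label{lem:blocks}
Let $j$ be large and $n=d_j$, and let $\F\subseteq S_n$ be a $D$-family.
\begin{enumerate}[\rm(a)]
\item If $|\F|\geq(1-\frac1{4n})\,a_{j-1}B_D(n)$, then $g$ divides $n$, and there is a $g$-block family $\B$ with $|\F\setminus\B|\leq2n^{-4}|\F|$.
\item If $|\F|>(1-\frac1{2n^2})\,a_{j-1}B_D(n)$, then $\F$ is contained in a $g$-block family.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=M_D(n-g-1)$. From the definition of $a_{j-1}$ and from $a_j\leq a_{j-1}$, we have
$$a_{j-1}B_D(n)=n(n-g)\mu,\qquad M_D(n-1)\leq(n-g)\mu.$$
Assume the hypothesis of (a), which is weaker than that of (b). For any edge $e$, subtracting the contributions of the other edges at one of its endpoints gives
$$|\F[e]|\geq|\F|-(n-1)(n-g)\mu\geq\tfrac34(n-g)\mu.$$
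So every edge is heavy. The atoms therefore partition the edges of $K_{n,n}$, and every vertex is covered by exactly $n$ atoms. Let $\F'$ consist of the members of $\F$ that are unions of atoms. By Lemma~\ref{lem:atoms}(a),
\begin{equation}\label{eq:atomic}
|\F\setminus\F'|\leq2n^{-5}\sum_e|\F[e]|=2n^{-4}|\F|.
\end{equation}
Call an atom $A$ \emph{closed} if, whenever an atom $A'$ has a vertex in $V(A)$, every edge of $A'$ has an endpoint in $V(A)$.

\begin{claim}\label{claim:closed}
Every vertex $v$ is covered by at least $n/2$ closed atoms.
\end{claim}

Every atom $A$ satisfies $|\F'[A]|\leq(n-g)\mu$. Suppose that $A$ is not closed. Then some atom $A'$ has a vertex in $V(A)$ and an edge $f$ avoiding $V(A)$. The atoms $A$ and $A'$ share a vertex but no edge, so no matching contains both. Hence no member of $\F'[A]$ contains $f$. This leaves $n-g-1$ possible edges at an endpoint of $f$, so $|\F'[A]|\leq(n-g-1)\mu$.

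Each member of $\F'$ contains one of the $n$ atoms covering $v$. If at least half of these were not closed, we would have
$$|\F'|\leq n\bigl(n-g-\tfrac12\bigr)\mu\leq\Bigl(1-\frac1{2n}\Bigr)n(n-g)\mu.$$
This contradicts \eqref{eq:atomic} and the lower bound on $|\F|$, and proves the claim.

\begin{claim}\label{claim:block}
Every vertex $v$ lies in a set $U$ of $g$ vertices, all on one side, such that every atom covering a vertex of $U$ covers all of $U$.
\end{claim}

At most $g$ atoms can have the same vertex set. By Claim~\ref{claim:closed} and Lemma~\ref{lem:sunflower}, there are closed atoms $A_1,\ldots,A_p$, with $p=g^2+2g+1$, whose vertex sets form a sunflower with a core $U$ containing $v$.

Let $A'$ be any atom with a vertex in $U$. The set $V(A')$ meets at most $2g$ of the disjoint sets $V(A_i)\setminus U$, so $V(A')\cap V(A_i)\subseteq U$ for some $i$. Since $A_i$ is closed,
\begin{equation}\label{eq:cover}
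\text{every edge of $A'$ has an endpoint in $U$.}
\end{equation}
The set $U$ spans at most $g^2$ edges, so one of $A_1,\ldots,A_p$ has no edge inside $U$. This atom covers $U$, and by \eqref{eq:cover} each of its $g$ edges has exactly one endpoint in $U$. Hence $|U|=g$.

It now follows from \eqref{eq:cover} that every atom with a vertex in $U$ covers $U$ and has no edge inside $U$. Every edge of $K_{n,n}$ belongs to an atom, so $U$ spans no edge at all. Thus $U$ lies on one side, which proves the claim.

The set $U$ in Claim~\ref{claim:block} is one full side of every atom that meets it. So two such sets are equal or disjoint, and they partition each side into blocks of size $g$. Every atom is a perfect matching between two blocks, and the edges between two blocks on opposite sides are partitioned into $g$ atoms. The permutations that are unions of atoms therefore form a $g$-block family $\B\supseteq\F'$. With \eqref{eq:atomic}, this proves (a).

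For (b), suppose that $\F\neq\F'$. Then $\F[e]\neq\F[A(e)]$ for some edge $e$. Summing over the edges at an endpoint of $e$ and using Lemma~\ref{lem:atoms}(b), we get
$$|\F|\leq(n-1)(n-g)\mu+\bigl(n-g-\tfrac12\bigr)\mu\leq\Bigl(1-\frac1{2n^2}\Bigr)n(n-g)\mu,$$
contrary to the hypothesis.
\end{proof}

We next check the product bound inside a block family. This is immediate if $D$ contains all multiples of $g$, which is the only case needed for Theorems~\ref{thm:even} and~\ref{thm:divisible}.

\begin{lemma}\label{lem:inside}
Let $n=rg\in D$ be large. Every $D$-family $\F$ contained in a $g$-block family in $S_n$ satisfies $|\F|\leq B_D(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constantgap}, and since $D$ contains a large multiple of $g$, the set $E=g\N\setminus D$ is finite. Let $\Pi$ be the product of its elements, so that $B_D(n)\geq g^rr!/\Pi$. By \eqref{eq:blockdist}, all $g$-block families in $S_n$ are isometric. So we may assume that $\F$ lies in the group $W=\Z_g\wr S_r$, acting on $[r]\times\Z_g$.

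We use the clique--coclique argument of \cite{DF}. If all distances between distinct members of $Q\subseteq W$ lie in $E$, then the translates $\F\rho$, $\rho\in Q$, are disjoint. Indeed, $\sigma\rho=\tau\rho'$ implies $\dist(\sigma,\tau)=\dist(\rho,\rho')$. Thus $|\F|\leq g^rr!/|Q|$, and it suffices to find such a set with $|Q|\geq\Pi$.

If $E=\varnothing$, take one element. If $E=\{g\}$, take the $g$ translations of the first block. If $g=1$ and $E=\{2\}$, take the identity and a transposition. Since $1\notin E$, in every other case $E$ contains a number $tg\geq3$ with $t\geq2$.

If $t=2$, then $g\geq2$, and we take the $r$ elements that translate a single block by $1$. If $t\geq3$, choose $\lfloor(r-1)/t\rfloor$ subsets of $[r]$ of size $\lceil t/2\rceil$, with pairwise intersections empty for even $t$ and equal to $\{1\}$ for odd $t$. For each subset, take an element that permutes its blocks cyclically and fixes all other points. Any two of these elements are at distance $tg$. In both cases $|Q|\geq\Pi$ for large $r$.
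\end{proof}

\begin{lemma}\label{lem:one}
For every critical $D$, we have $a_j=1$ for all large $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, the series $\sum_j(a_{j-1}-a_{j+1})$ converges. The series $\sum_j1/d_j$ diverges, because $d_j\leq kj$. Hence there are arbitrarily large $j$ with $a_{j-1}-a_{j+1}\leq1/(5d_j)$. Fix a large such $j$ and put $n=d_j$. By \eqref{eq:monotone},
$$b_j\geq(1-n^{-5})\Bigl(1-\frac1{5n}\Bigr)a_{j-1}\geq\Bigl(1-\frac1{4n}\Bigr)a_{j-1}.$$
Apply Lemmas~\ref{lem:blocks}(a) and~\ref{lem:inside} to a maximum $D$-family in $S_n$. They give $(1-2n^{-4})b_j\leq1$, and so \eqref{eq:monotone} yields
$$a_{j+2}\leq a_{j+1}\leq1+3n^{-4}.$$

Now put $n'=d_{j+2}=n+2g$. Then
$$b_{j+2}\geq1-n^{-5}>\Bigl(1-\frac1{2(n')^2}\Bigr)a_{j+1}.$$
By Lemma~\ref{lem:blocks}(b), a maximum $D$-family in $S_{n'}$ lies in a $g$-block family. So $b_{j+2}\leq1$ by Lemma~\ref{lem:inside}. Finally, \eqref{eq:recursion} gives
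$$a_{j+3}\leq\max\Bigl\{\frac12,\ b_{j+2},\ \Bigl(1-\frac1{2n'}\Bigr)(1+3n^{-4})\Bigr\}\leq1.$$
By \eqref{eq:monotone}, $a_i=1$ for all $i\geq j+3$.
\end{proof}

\section{Families of Permutations with Restricted Intersections}\label{sec:main}

\subsection{The Case of Large \texorpdfstring{$n$}{n}}

\begin{proof}[Proof of Theorem~\ref{thm:divisible}]
Let $D=\{1\}\cup g\N\in\D_g$. The $D$-families are exactly the families with all distances divisible by $g$, and $B_D(n)=g^rr!$. Adding $n-rg$ common edges to a $g$-block family gives a $D$-family of this size, for every $n$. Thus $D$ is critical, and Lemmas~\ref{lem:one} and~\ref{lem:propagate} show that $M_D(n)=g^rr!$ for all large $n$.

Suppose that $n$ is large and $|\F|=g^rr!$, and write $rg=d_j$. Since $a_j=1$, we have $|\F|=d_jM_D(d_j-1)$. By Lemma~\ref{lem:core}(b), $\F=\F[T]$ for a matching $T$ of size $n-rg$. Since $a_{j-1}=1$, Lemma~\ref{lem:blocks}(b) shows that $\F(T)$ is contained in a $g$-block family. The two families have the same size, so they are equal.
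\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
For even $n$, a family is even-intersecting exactly when its distances are even. Apply Theorem~\ref{thm:divisible} with $g=2$. The graph $K_{2,2}$ has only two perfect matchings. So a $2$-block family consists of all permutations carrying one partition of $[n]$ into pairs to another. These are the sets $\alpha(S_2\wr S_{n/2})\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Every $D\in\D_k$ contains an element $d=d(D)\geq n_2$ with $M_D(d-1)\leq B_D(d-1)$. This holds by Lemma~\ref{lem:one} if $D$ is critical, and by definition otherwise. The inequality depends only on $D\cap[d]$. So Lemma~\ref{lem:propagate} gives $M_{D'}(n)\leq B_{D'}(n)$ for all $n\geq d$ and all $D'$ in
$$\mathcal U_D=\{D'\in\D_k:D'\cap[d]=D\cap[d]\}.$$
The collection $\D_k$ is closed in the product space $\{0,1\}^{\N}$, and hence compact. Therefore finitely many of the open sets $\mathcal U_D$ cover it. Let $n_0(k)$ be the largest of the corresponding numbers $d(D)$. Then $M_D(n)\leq B_D(n)$ for all $D\in\D_k$ and all $n\geq n_0(k)$.

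Given $n$ and $L$ as in the theorem, apply this to
$$D=\{1\}\cup\{n-l:l\in L\}\cup\{n+1,n+2,\ldots\}\in\D_k,$$
for which $M_D(n)=m(n,L)$ and $B_D(n)=\prod_{l\in L}(n-l)$.
\end{proof}

\subsection{Below the Threshold}

To prove Theorem~\ref{thm:explicit}, we reveal a permutation from left to right and also from right to left. The idea is modelled on the fact that a self-orthogonal code has two disjoint information sets, which Banerjee and Dewan \cite{BD} use in a similar count for multisets.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\F\subseteq S_n$ be nonempty and even-intersecting, and let $\sigma\in\F$. Let $p_i(\sigma)$ be the number of values taken at $i$ by the members that agree with $\sigma$ at all positions before $i$. Define $q_i(\sigma)$ in the same way, using the positions after $i$. Then $p_i(\sigma)\leq n+1-i$ and $q_i(\sigma)\leq i$.

Suppose that both numbers exceed $1$. Then there are $\tau,\rho\in\F$, both differing from $\sigma$ at $i$, such that $\tau$ agrees with $\sigma$ before $i$ and $\rho$ agrees with $\sigma$ after $i$. We have $\tau(i)\in\sigma(\{i+1,\ldots,n\})$ and $\rho(i)\in\sigma(\{1,\ldots,i-1\})$, so $\tau(i)\neq\rho(i)$. It follows that
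$$\dist(\tau,\rho)=\dist(\sigma,\tau)+\dist(\sigma,\rho)-1,$$
which is odd. This contradiction shows that $p_i(\sigma)q_i(\sigma)\leq\max\{i,n+1-i\}$, and hence
$$\prod_{i=1}^np_i(\sigma)q_i(\sigma)\leq\Bigl(\frac{n!}{(n/2)!}\Bigr)^2.$$

Choose the values of a member of $\F$ from left to right, each uniformly among those still possible. This produces $\sigma$ with probability $\prod_ip_i(\sigma)^{-1}$, so these products sum to $1$. The same holds for the products $\prod_iq_i(\sigma)^{-1}$. By the Cauchy--Schwarz inequality,
$$|\F|\,\frac{(n/2)!}{n!}\leq\sum_{\sigma\in\F}\prod_{i=1}^n\bigl(p_i(\sigma)q_i(\sigma)\bigr)^{-1/2}\leq1.$$
Finally, $n!/(n/2)!=\binom n{n/2}(n/2)!\leq2^{n/2}\,n!!$.
\end{proof}

For Theorem~\ref{thm:small} we need a large family with a single distance. The following one is an instance of the known correspondence between doubly resolvable designs and equidistant permutation arrays; see \cite{MV}.

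\textbf{Construction 2:} Let $q$ be a prime power and $g=q^2+q$. By a theorem of Denniston \cite{Den}, the lines of $\mathrm{PG}(3,q)$ can be partitioned into $g+1$ classes, each of which partitions the points. Fix a plane $H$, which has $g+1$ points. For each of the $q^3$ points $x\notin H$, let $\sigma_x$ send $y\in H$ to the class of the line $xy$. After numbering the points of $H$ and the classes, the maps $\sigma_x$ are $q^3$ elements of $S_{g+1}$ at pairwise distance $g$.

\begin{proof}
Each class has exactly one line through $x$, and this line meets $H$ in one point. So $\sigma_x$ is a bijection. For $x\neq x'$, the lines $xy$ and $x'y$ share the point $y$, so they lie in the same class only if they coincide. This happens for exactly one $y$, namely the point where the line $xx'$ meets $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $q$ be a large prime power and $g=q^2+q$, so that $(r-1)(g+1)\leq rg$. Take the direct product of $r-1$ copies of Construction~2 on disjoint subsets of $[rg]$, fixing the remaining points. All distances, and hence all intersection sizes, are multiples of $g$. The family has $q^{3r-3}$ members. Since $3r-3>2r$ for $r\geq4$, this exceeds $(q^2+q)^rr!$ for all large $q$.
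\end{proof}

\end{document}
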